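\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E\,}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of convergence of density approximations]
{A short proof of the $L^1$-convergence of density approximations for SDEs with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{60H35, 65M12, 47D07}
\keywords{Stochastic differential equations, Euler-Maruyama scheme, path integration, probability density, semigroup generation, convergence}

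\begin{abstract}
Chen, Jakobsen and Naess proved that the densities produced by the numerical path integration method converge in $L^1$, locally uniformly in time, to the unique mild solution of the Fokker-Planck-Kolmogorov equation. We give a short, self-contained proof of this theorem and of the semigroup generation result behind it. The proof rests on one calculus estimate: after truncation, an Euler step of length $\tau$ increases the $H^2$-norm of a density by at most a factor $1+O(\tau)$. The argument also needs fewer hypotheses. It applies to every non-explosive equation with $C^3$ coefficients, with no ellipticity or growth condition.
\end{abstract}
\maketitle

\section{Introduction}

Randomly excited systems in mechanics, biology and finance are commonly described by stochastic differential equations (SDEs)
\begin{equation}\label{sde}
 dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad Y_0=Z.
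\end{equation}
Here $b:\Rd\to\Rd$ and $\sigma:\Rd\to\R^{d\times m}$ are given, $B$ is a Brownian motion in $\R^m$, and $Z$ is independent of $B$. One way to compute the probability density function (PDF) of $Y_t$ is to apply the transition kernel of the Euler-Maruyama scheme repeatedly to the PDF of $Z$. This is known as numerical path integration or density tracking. See \cite{BM,CJN} for its history and applications.

The main theorem of Chen, Jakobsen and Naess \cite[Theorem 2.11]{CJN} says that the method converges in $L^1$, uniformly on bounded time intervals, for all initial data in $L^1$. The limit is the mild solution of the Fokker-Planck-Kolmogorov (FPK) equation. They assume uniform ellipticity and $C^4$ coefficients with bounded first derivatives.

Their proof feeds two results into Chernoff's product formula. The first is an $L^1$-consistency estimate, obtained by Fourier analysis. The second, and harder, is that the closure of the FPK operator generates a semigroup on $L^1$. For this they combine the Lumer-Phillips theorem, Sard's theorem, $W^{2,p}$-regularity for very weak solutions of elliptic equations, and Bony's maximum principle. A further argument identifies the limit with the PDF of $Y_t$. The later generation theorem of Chen and Jakobsen \cite{CJ} for equations with jumps follows the same route.

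Our aim is a proof that needs none of these tools. We start from the law of $Y_t$, so there is no semigroup to construct and no limit to identify. We then use two observations.

First, the operators involved are contractions, so we may take a smooth initial PDF. The scheme then only has to \emph{preserve} regularity, which does not require ellipticity. For a small Brownian increment $z$, an Euler step is a diffeomorphism close to the identity. In one dimension it sends a density $v$ to a density whose squared $L^2$-norm is
\[
 \int_\R\frac{v(x)^2}{1+\tau b'(x)+\sigma'(x)z}\,dx .
\]
The term of first order in $z$ has mean zero, so on average the norm grows by a factor $1+O(\tau)$. The same computation works in $H^2$. The resulting compactness turns weak convergence of the scheme into $L^1$-convergence.

Second, we cut off the coefficients as $(\theta^2b,\theta\sigma)$. This replaces the FPK operator $A$ by $v\mapsto A(\theta^2v)$, with no commutator terms. The cut-off problems therefore supply the compactly supported approximations needed to show that $C_c^\infty$ is a core. This is what replaces the analysis of the adjoint on $L^\infty$ in \cite{CJN}.

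Let us relate this to other work. For bounded, non-degenerate coefficients, much finer estimates of the Euler densities are known from Malliavin calculus \cite{BT,GL} and the parametrix method \cite{KM}. See \cite{Rey} for recent results and references, including work on regular initial densities. In the elliptic case one could deduce convergence of the laws from such estimates by localisation. That would import their long proofs and would leave the generation theorem to be proved.

The devices we use have well-known ancestors. Upgrading weak convergence to total variation by regularity bounds is a standard principle \cite{BCP,BPP}, and \cite{BPP} also cuts off coefficients by coupling. Localisation of the Euler scheme appears in \cite{Gy}, and truncated increments in \cite{MRT}. Our estimate is a discrete counterpart of the transport of densities by stochastic flows \cite{Ku} and of Oleinik's derivative bounds for degenerate equations \cite[Section 3.2]{SV}. Jacobians of maps close to the identity are expanded in a similar way for the small jumps in \cite{CJ}. Multiplying a generator by a function is the classical random time change \cite[Chapter 6]{EK}, and Lemma \ref{lem:diss} is the usual Kato inequality argument. The contribution of this paper is to combine these into one short proof of generation and convergence together.

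\subsection*{Layout and Notation}
Section \ref{sec:main} contains the statements. The theorems are proved in Section \ref{sec:thms}, given the $H^2$-estimate, which is proved in Section \ref{sec:stab}. Appendix \ref{app} recalls the proof of the classical mean square error bound for the Euler-Maruyama scheme.

We write $\mathcal M$ for the finite signed measures on $\Rd$ and $\norm{\cdot}_1$ for the total variation norm. Then $L^1=L^1(\Rd)$, with its usual norm, is a closed subspace of $\mathcal M$. Weak convergence in $\mathcal M$ is tested against bounded continuous functions. On $H^2=H^2(\Rd)$ we use $\norm{v}_{H^2}^2=\sum_{|\alpha|\le2}\int|\partial^\alpha v|^2$. The time $T>0$ is fixed but arbitrary, and constants $C$ may change from line to line.

\section{Main Results}\label{sec:main}

We make two assumptions.
\begin{itemize}
\item[\bf(A1)] The functions $b$ and $\sigma$ are of class $C^3$.
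\item[\bf(A2)] For every $x\in\Rd$, the solution $Y^x$ of \eqref{sde} with $Z=x$ almost surely does not explode.
\end{itemize}
Both follow from condition (C1) of \cite{CJN}, that $b$ and $\sigma$ are $C^4$ with bounded first derivatives. Their ellipticity condition (C2) is not needed.

We recall the basic theory for locally Lipschitz coefficients \cite[Chapter IV]{IW}. Under (A1) and (A2), equation \eqref{sde} has a unique strong solution, which is a continuous, time-homogeneous Markov process. Changing the coefficients outside a ball does not change the solution before it leaves that ball. In particular,
\[
 P_t\mu:=\int_{\Rd}\Law(Y_t^x)\,\mu(dx)
\]
defines a semigroup of linear contractions on $\mathcal M$, and $\Law(Y_t)=P_t\Law(Z)$.

Put $a=\sigma\sigma^T$. The generator of $Y$ and its formal adjoint are
\[
 L\phi=\sum_i b_i\partial_i\phi+\frac12\sum_{i,j}a_{ij}\partial_i\partial_j\phi,
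 \qquad
 Av=-\sum_i\partial_i(b_iv)+\frac12\sum_{i,j}\partial_i\partial_j(a_{ij}v).
\]
As in \cite{CJN}, $\bar A$ denotes the closure in $L^1$ of $A$ with domain $C_c^\infty(\Rd)$. A \emph{mild solution} of the FPK equation
\begin{equation}\label{fpk}
 \partial_tu=Au,\qquad u(0)=u_0,
\end{equation}
is a function $u\in C([0,T];L^1)$ such that, for all $t\in[0,T]$,
\begin{equation}\label{mild}
 \int_0^tu(s)\,ds\in D(\bar A)\qquad\text{and}\qquad
 \bar A\int_0^tu(s)\,ds=u(t)-u_0 .
\end{equation}

\begin{thm}[Well-posedness]\label{thm:wp}
Assume (A1) and (A2). Then $A$ is closable and $\bar A$ generates a strongly continuous contraction semigroup on $L^1$. For each $u_0\in L^1$, equation \eqref{fpk} has exactly one mild solution $u$.
\end{thm}

\begin{thm}[Identification]\label{thm:pdf}
Assume (A1) and (A2). Then the mild solution is $u(t)=P_tu_0$. In particular, if $Z$ has PDF $u_0$, then $Y_t$ has PDF $u(t)$.
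\end{thm}

We turn to the numerical method. The Euler-Maruyama scheme with step $\tau\geq0$ is
\begin{equation}\label{em}
 X_0=Z,\qquad X_{k+1}=X_k+\tau b(X_k)+\sigma(X_k)(B_{(k+1)\tau}-B_{k\tau}).
\end{equation}
Thus $\Law(X_n)=\bar P_\tau^n\Law(Z)$, where $\bar P_\tau$ is the contraction on $\mathcal M$ given by
\begin{equation}\label{Pbar}
 \bar P_\tau\mu:=\int_{\Rd}\Law\big(x+\tau b(x)+\sigma(x)B_\tau\big)\,\mu(dx).
\end{equation}
If $\tau>0$ and $a$ is everywhere invertible, then $\bar P_\tau$ is the integral operator whose kernel is the Gaussian density with mean $x+\tau b(x)$ and covariance $\tau a(x)$. This is the path integration operator of \cite{CJN}.

Our key estimate concerns an auxiliary scheme. Given $\delta>0$, define $Q_\tau$ by \eqref{Pbar} with $B_\tau$ replaced by the truncated increment $B_\tau\mathbf 1_{\{|B_\tau|\le\delta\}}$.

\begin{prop}[$H^2$-stability]\label{prop:stab}
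Assume (A1), and that $b$ and $\sigma$ vanish outside a closed ball $\Lambda$. There are $\delta,\kappa>0$ with the following property. If $0\le\tau\le\delta$ and $v\in C^2(\Rd)$ vanishes outside $\Lambda$, then $Q_\tau v$ is a $C^2$ function vanishing outside $\Lambda$, and
\[
 \norm{Q_\tau v}_{H^2}\le e^{\kappa\tau}\norm{v}_{H^2}.
\]
\end{prop}

The main theorem concerns the original scheme, with no truncation or cut-off.

\begin{thm}[$L^1$-convergence]\label{thm:conv}
Assume (A1) and (A2). Let $u_0\in L^1$, and let $u$ be the mild solution of \eqref{fpk}. Then
\[
 \lim_{n\to\infty}\ \sup_{t\in[0,T]}\norm{u(t)-\bar P_{t/n}^nu_0}_1=0 .
\]
\end{thm}

\begin{rem}
$(a)$ These results contain Theorems 2.3, 2.4, 2.11 and 3.1 of \cite{CJN}. We do not reprove the consistency estimate given there, which we do not need. Nor do we recover the remark there that, in the elliptic Lipschitz case, $b\in C^1$ and $\sigma\in C^2$ suffice for well-posedness.

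\smallskip\noindent
$(b)$ If $a$ degenerates, $\bar P_{t/n}^nu_0$ may have a singular part. Theorem \ref{thm:conv} then says that this part tends to zero and that the remaining density converges in $L^1$.
\end{rem}

A compactness proof gives no rate. It is suggested in \cite{CJN}, on the basis of the Ornstein-Uhlenbeck process, that there is no rate for general $u_0$. The following example confirms this.

\begin{exam}
Let $d=m=1$, $b(x)=-x$, $\sigma=1$ and $\tau=1/n$. Then
\[
 Y_1=e^{-1}Z+\eta,\qquad X_n=(1-1/n)^nZ+\eta_n,
\]
where $\eta$ and $\eta_n$ depend only on $B$. Take $Z$ uniform on $[h,h+1]$ and let $h\to\infty$ with $n$ fixed. The two laws are translated infinitely far apart, because $(1-1/n)^n\ne e^{-1}$. So $P_1-\bar P_{1/n}^n$ has operator norm $2$ on $L^1$. Given any positive sequence $\varepsilon_n\to0$, the uniform boundedness principle yields $u_0\in L^1$ with
\[
 \sup_n\varepsilon_n^{-1}\norm{P_1u_0-\bar P_{1/n}^nu_0}_1=\infty .
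\]
After normalisation, one of $u_0^+$ and $u_0^-$ is a PDF with the same property.
\end{exam}

\section{Proofs of Theorems \ref{thm:wp}, \ref{thm:pdf}, and \ref{thm:conv}}\label{sec:thms}

We assume (A1) and (A2) throughout. We first show that the scheme converges to $P_tu_0$, and then that $\bar A$ is the generator of $P_t$.

Two standard inequalities will be used. Random variables $U$ and $V$ on the same probability space satisfy the coupling inequality
\begin{equation}\label{coupling}
 \norm{\Law(U)-\Law(V)}_1\le2\,\Prob(U\ne V).
\end{equation}
If $b$ and $\sigma$ are bounded and Lipschitz, then (see Appendix \ref{app})
\begin{equation}\label{strong}
 \E\max_{k\le n}|X_k-Y_{k\tau}|^2\le C(b,\sigma,T)\,\tau\qquad\text{whenever }n\tau\le T.
\end{equation}

\begin{lem}\label{lem:compact}
Suppose that $b$ and $\sigma$ have compact support, and let $u_0\in C_c^\infty$ be a PDF. Then $t\mapsto P_tu_0$ belongs to $C([0,T];L^1)$ and
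\begin{equation}\label{conv}
 \lim_{n\to\infty}\ \sup_{t\in[0,T]}\norm{P_tu_0-\bar P_{t/n}^nu_0}_1=0 .
\end{equation}
Moreover, $\int_0^tP_su_0\,ds\in H^2$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $Z$ have PDF $u_0$. Choose a closed ball $\Lambda$ containing the supports of $b$, $\sigma$ and $u_0$, and take $\delta,\kappa$ from Proposition \ref{prop:stab}. The convex set
\[
 \K=\{v\in H^2:\ v=0\text{ outside }\Lambda,\ \norm{v}_{H^2}\le e^{\kappa T}\norm{u_0}_{H^2}\}
\]
is compact in $L^1$. Indeed, it is weakly compact in $H^2$, and by Rellich's theorem the $H^2$ functions supported in $\Lambda$ embed compactly in $L^1$. It follows that, for $\mu\in\mathcal M$,
\begin{equation}\label{upgrade}
 v_n\in\K,\quad v_n\to\mu\text{ weakly}
 \qquad\Longrightarrow\qquad
 \mu\in\K,\quad\norm{v_n-\mu}_1\to0,
\end{equation}
since $\mu$ is the only possible $L^1$ limit point of $(v_n)$.

Let $t_n\to t$ in $[0,T]$, and put $\tau_n=t_n/n$ and $v_n=Q_{\tau_n}^nu_0$. Proposition \ref{prop:stab} gives $v_n\in\K$ for $n\ge T/\delta$. The scheme with truncated increments agrees with \eqref{em} unless one of the $n$ increments has length greater than $\delta$. Hence, by \eqref{coupling},
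\begin{equation}\label{trunc}
 \norm{v_n-\bar P_{\tau_n}^nu_0}_1\le2n\,\Prob(|B_{\tau_n}|>\delta)
 \le2n\delta^{-4}\,\E|B_{\tau_n}|^4\le C/n .
\end{equation}
By \eqref{strong} and the continuity of the paths of $Y$, the variables $X_n$ with step $\tau_n$ converge to $Y_t$ in probability. So $\bar P_{\tau_n}^nu_0$, and therefore $v_n$, converges weakly to $P_tu_0$. Now \eqref{upgrade} and \eqref{trunc} give
\[
 P_tu_0\in\K\qquad\text{and}\qquad\norm{\bar P_{\tau_n}^nu_0-P_tu_0}_1\to0 .
\]

As $t$ was arbitrary, the curve $t\mapsto P_tu_0$ lies in $\K$. It is weakly continuous because $Y$ has continuous paths, so it is continuous in $L^1$ by \eqref{upgrade}. Consequently $\norm{P_{t_n}u_0-\bar P_{t_n/n}^nu_0}_1\to0$ for every convergent sequence $(t_n)$. Since $[0,T]$ is compact, this is \eqref{conv}. Finally, $t^{-1}\int_0^tP_su_0\,ds\in\K$ for $0<t\le T$, because $\K$ is closed and convex.
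\end{proof}

To treat general coefficients, choose for each $R>0$ a function $\theta_R\in C_c^\infty(\Rd)$ with $0\le\theta_R\le1$ and $\theta_R(x)=1$ for $|x|\le R+1$. Set
\[
 b^R=\theta_R^2\,b,\qquad\sigma^R=\theta_R\,\sigma .
\]
A superscript $R$ marks the objects built from these coefficients, with the same $Z$ and $B$. Lemma \ref{lem:compact} applies to them, and the powers of $\theta_R$ are chosen so that
\begin{equation}\label{timechange}
 L^R=\theta_R^2L .
\end{equation}

\begin{lem}\label{lem:general}
For every $u_0\in L^1$, the curve $t\mapsto P_tu_0$ belongs to $C([0,T];L^1)$, and \eqref{conv} holds.
\end{lem}

\begin{proof}
The PDFs in $C_c^\infty$ span a dense subspace of $L^1$, and all the operators are linear contractions on $\mathcal M$. So we may assume that $u_0\in C_c^\infty$ is the PDF of $Z$. By (A2),
\[
 p_R:=\Prob\Big(\sup_{t\le T}|Y_t|\ge R\Big)\to0\qquad\text{as }R\to\infty .
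\]
On the event $\{\sup_{t\le T}|Y_t|<R\}$ we have $Y^R=Y$ on $[0,T]$. Thus \eqref{coupling} gives
\begin{equation}\label{locY}
 \sup_{t\le T}\norm{P_tu_0-P_t^Ru_0}_1\le2p_R .
\end{equation}
So $t\mapsto P_tu_0$ is a uniform limit of curves in $C([0,T];L^1)$, and belongs to that space.

Let $t\le T$ and $\tau=t/n$. Suppose that, on the same event, also $\max_{k\le n}|X_k^R-Y_{k\tau}^R|\le1$. Then $|X_k^R|\le R+1$ for all $k\le n$, and induction on $k$ gives $X_k=X_k^R$. By \eqref{coupling}, Chebyshev's inequality, and \eqref{strong} for $b^R$ and $\sigma^R$,
\[
 \sup_{t\le T}\norm{\bar P_{t/n}^nu_0-(\bar P_{t/n}^R)^nu_0}_1\le2p_R+C_R/n .
\]
Together with \eqref{locY} and Lemma \ref{lem:compact}, this yields
\[
 \limsup_{n\to\infty}\ \sup_{t\le T}\norm{P_tu_0-\bar P_{t/n}^nu_0}_1\le4p_R .
\]
Now let $R\to\infty$.
\end{proof}

It remains to connect $P_t$ with $\bar A$.

\begin{lem}\label{lem:diss}
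The operator $A$ is closable. Every compactly supported $v\in H^2$ lies in $D(\bar A)$, with $\bar Av=Av$. Moreover,
\begin{equation}\label{diss}
 \norm{v}_1\le\norm{v-\bar Av}_1\qquad\text{for all }v\in D(\bar A).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $v_j\in C_c^\infty$, and that $v_j\to0$ and $Av_j\to f$ in $L^1$. Then $\int f\phi=\lim\int v_jL\phi=0$ for all $\phi\in C_c^\infty$. Hence $f=0$, and $A$ is closable. The second claim follows by mollifying $v$, since $A$ is a second order operator with continuous coefficients.

It suffices to prove \eqref{diss} for $v\in C_c^\infty$. Write $Av=\dv(\frac12a\nabla v+cv)$ with $c_i=\frac12\sum_j\partial_ja_{ij}-b_i$, and let $h_\varepsilon(r)=\tanh(r/\varepsilon)$. Since $a\ge0$ and $h_\varepsilon'\ge0$,
\[
 \int h_\varepsilon(v)Av
 =-\int h_\varepsilon'(v)\,\nabla v\cdot\big(\tfrac12a\nabla v+cv\big)
 \le\int|v\,h_\varepsilon'(v)|\,|c\cdot\nabla v| .
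\]
The function $|rh_\varepsilon'(r)|$ is at most $1$ and tends to $0$ pointwise as $\varepsilon\to0$. Dominated convergence gives $\int\sgn(v)Av\le0$. Therefore $\norm{v}_1\le\int\sgn(v)(v-Av)\le\norm{v-Av}_1$.
\end{proof}

\begin{lem}\label{lem:mild}
For every $u_0\in L^1$, the function $u(t)=P_tu_0$ satisfies \eqref{mild}.
\end{lem}

\begin{proof}
Since $\bar A$ is closed and the $P_t$ are linear contractions, we may again assume that $u_0\in C_c^\infty$ is the PDF of $Z$. Fix $t\le T$ and put
\[
 v=\int_0^tP_su_0\,ds,\qquad v_R=\theta_R^2\int_0^tP_s^Ru_0\,ds .
\]
By Lemma \ref{lem:compact}, $v_R$ is a compactly supported $H^2$ function, so $v_R\in D(\bar A)$ by Lemma \ref{lem:diss}. For $\phi\in C_c^\infty$, It\^o's formula and \eqref{timechange} give
\[
 \int\phi\,(P_t^Ru_0-u_0)=\int_0^t\E(\theta_R^2L\phi)(Y_s^R)\,ds=\int v_R\,L\phi=\int\phi\,Av_R .
\]
That is, $\bar Av_R=P_t^Ru_0-u_0$. Let $R\to\infty$. By \eqref{locY}, $\bar Av_R\to P_tu_0-u_0$ in $L^1$, and
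\[
 \norm{v_R-v}_1\le2tp_R+\norm{(1-\theta_R^2)v}_1\to0 .
\]
As $\bar A$ is closed, \eqref{mild} follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:wp}, \ref{thm:pdf}, and \ref{thm:conv}]
By Lemma \ref{lem:general}, $P_t$ restricts to a strongly continuous contraction semigroup on $L^1$. Let $G$ be its generator. We use two elementary properties of any such semigroup \cite[Theorem II.1.10 and Proposition II.6.4]{EN}: the map $I-G:D(G)\to L^1$ is onto, and $P_tu_0$ is the only mild solution of $u'=Gu$, $u(0)=u_0$.

Let $f\in D(G)$ and $f_t=t^{-1}\int_0^tP_sf\,ds$. As $t\to0$ we have $f_t\to f$, and Lemma \ref{lem:mild} gives
\[
 \bar Af_t=t^{-1}(P_tf-f)\to Gf .
\]
Hence $\bar A$ extends $G$. The map $I-\bar A$ is injective by \eqref{diss}, and it extends the surjective map $I-G$. So the two have the same domain, and $\bar A=G$. This proves Theorems \ref{thm:wp} and \ref{thm:pdf}. Theorem \ref{thm:conv} is now Lemma \ref{lem:general}.
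\end{proof}

\section{Proof of Proposition \ref{prop:stab}}\label{sec:stab}

We write the norm of the transported density as an integral over the starting point $x$. The increment then appears only in the coefficients, and not in the argument of $v$. We can therefore expand in the increment without losing derivatives.

\begin{proof}
For $w=(s,z)\in\R\times\R^m$ let
\[
 F_w(x)=x+sb(x)+\sigma(x)z,\qquad J_w=\det\nabla F_w .
\]
Choose $\delta\in(0,1]$ such that $|\nabla F_w(x)-I|\le\frac12$ in operator norm for all $x$ and all $w$ in $W=\{|s|\le\delta,\ |z|\le\delta\}$. For $w\in W$, the contraction principle and the inverse function theorem show that $F_w$ is a $C^3$ diffeomorphism of $\Rd$. It is the identity outside $\Lambda$, and $J_w\ge2^{-d}$. The image of $v\,dx$ under $F_w$ has density
\[
 S_wv=(v/J_w)\circ F_w^{-1}.
\]
The function $S_wv(y)$ vanishes for $y\notin\Lambda$, and it is $C^2$ in $(w,y)$ by the implicit function theorem. With $\xi=B_\tau\mathbf 1_{\{|B_\tau|\le\delta\}}$, Fubini's theorem gives $Q_\tau v=\E S_{(\tau,\xi)}v$. So $Q_\tau v$ is $C^2$ and vanishes outside $\Lambda$. By Jensen's inequality,
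\begin{equation}\label{jensen}
 \norm{Q_\tau v}_{H^2}^2\le\E N(\tau,\xi),\qquad\text{where }N(w):=\norm{S_wv}_{H^2}^2 .
\end{equation}

For $k=1,2,3$, let $\mathcal P_k$ be the set of functions of $(w,x)$ that are polynomials in $w$, in $1/J_w(x)$, and in the derivatives of $b$ and $\sigma$ at $x$ of order at most $k$. These functions are bounded on $W\times\Rd$. Differentiation in $w$ maps $\mathcal P_k$ into itself, and for $k\le2$ differentiation in $x$ maps $\mathcal P_k$ into $\mathcal P_{k+1}$. The class $\mathcal P_1$ contains $J_w$ and, by Cramer's rule, the entries of $(\nabla F_w)^{-1}$.

Start from $(S_wv)\circ F_w=v/J_w$ and apply, up to two times, the chain rule
\[
 (\nabla f)\circ F_w=(\nabla F_w)^{-T}\,\nabla(f\circ F_w).
\]
We find that, for $|\alpha|\le2$, the function $(\partial^\alpha S_wv)\circ F_w$ is a linear combination of the $\partial^\beta v$, $|\beta|\le|\alpha|$, with coefficients in $\mathcal P_{|\alpha|+1}$. The change of variables $y=F_w(x)$ then gives
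\[
 N(w)=\sum_{|\beta|,|\gamma|\le2}\int_{\Rd}c_{\beta\gamma}(w,x)\,\partial^\beta v(x)\,\partial^\gamma v(x)\,dx,
\]
with $c_{\beta\gamma}\in\mathcal P_3$ independent of $v$.

Hence the first and second derivatives of $N$ are bounded on $W$ by $C\norm{v}_{H^2}^2=CN(0)$, where $C$ depends only on $b$ and $\sigma$. Taylor's formula on the convex set $W$ yields
\[
 N(\tau,z)\le N(0)+z\cdot\nabla_zN(0)+C(\tau+|z|^2)N(0),\qquad0\le\tau\le\delta,\quad|z|\le\delta .
\]
By symmetry $\E\xi=0$, and $\E|\xi|^2\le m\tau$. So \eqref{jensen} gives
\[
 \norm{Q_\tau v}_{H^2}^2\le\big(1+C(1+m)\tau\big)\norm{v}_{H^2}^2 .
\]
The proposition follows with $\kappa=C(1+m)/2$.
\end{proof}

\appendix

\section{Proof of the Estimate \eqref{strong}}\label{app}

This is the textbook argument, cf.\ \cite[Section 10.2]{KP}. Let $b$ and $\sigma$ be bounded and Lipschitz. The case $\tau=0$ is trivial, so let $0<\tau\le T$ and $[s]=\tau\lfloor s/\tau\rfloor$. The process
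\[
 \hat X_t=Z+\int_0^tb(\hat X_{[s]})\,ds+\int_0^t\sigma(\hat X_{[s]})\,dB_s
\]
satisfies $\hat X_{k\tau}=X_k$. Since the coefficients are bounded, $\E|\hat X_s-\hat X_{[s]}|^2\le C\tau$, and $e(t):=\E\sup_{s\le t}|\hat X_s-Y_s|^2$ is finite. For $t\le T$, the Cauchy-Schwarz and Doob inequalities, the It\^o isometry and the Lipschitz bounds give
\[
 e(t)\le C\int_0^t\E|\hat X_{[s]}-Y_s|^2\,ds\le C\int_0^t\big(\tau+e(s)\big)\,ds .
\]
Gronwall's lemma gives $e(T)\le C\tau$, which implies \eqref{strong}.

\begin{thebibliography}{99}

\bibitem{BCP} V. Bally, L. Caramellino, and G. Poly, \emph{Regularization lemmas and convergence in total variation}, arXiv:1907.12328.

\bibitem{BT} V. Bally and D. Talay, \emph{The law of the Euler scheme for stochastic differential equations II. Convergence rate of the density}, Monte Carlo Methods Appl. \textbf{2} (1996), 93--128.

\bibitem{BM} H. S. Bhat and R. W. M. A. Madushani, \emph{Density tracking by quadrature for stochastic differential equations}, arXiv:1610.09572.

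\bibitem{BPP} P. Bras, G. Pag\`es, and F. Panloup, \emph{Total variation distance between two diffusions in small time with unbounded drift: application to the Euler-Maruyama scheme}, arXiv:2111.09605.

\bibitem{CJ} L. Chen and E. R. Jakobsen, \emph{$L^1$ semigroup generation for Fokker-Planck operators associated with general L\'evy driven SDEs}, arXiv:1801.03914.

\bibitem{CJN} L. Chen, E. R. Jakobsen, and A. Naess, \emph{On numerical density approximations of solutions of SDEs with unbounded coefficients}, arXiv:1506.05576.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{GL} E. Gobet and C. Labart, \emph{Sharp estimates for the convergence of the density of the Euler scheme in small time}, Electron. Commun. Probab. \textbf{13} (2008), 352--363.

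\bibitem{Gy} I. Gy\"ongy, \emph{A note on Euler's approximations}, Potential Anal. \textbf{8} (1998), 205--216.

\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic differential equations and diffusion processes}, 2nd ed., North-Holland, 1989.

\bibitem{KP} P. E. Kloeden and E. Platen, \emph{Numerical solution of stochastic differential equations}, Springer, 1992.

\bibitem{KM} V. Konakov and E. Mammen, \emph{Local limit theorems for transition densities of Markov chains converging to diffusions}, Probab. Theory Related Fields \textbf{117} (2000), 551--587.

\bibitem{Ku} H. Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem{MRT} G. N. Milstein, Yu. M. Repin, and M. V. Tretyakov, \emph{Numerical methods for stochastic systems preserving symplectic structure}, SIAM J. Numer. Anal. \textbf{40} (2002), 1583--1604.

\bibitem{Rey} C. Rey, \emph{H\"ormander properties of discrete-time Markov processes}, arXiv:2401.01167.

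\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, 1979.

\end{thebibliography}

\end{document}
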